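\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\renewcommand{\theenumi}{{\upshape(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Real}{Real}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Aff}{\mathbb{A}}
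\newcommand{\hA}{\widehat{A}}
\newcommand{\spref}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{#1}}

\begin{document}

\title{A short proof of coherent Tannaka duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14A20; Secondary 13B40, 18M05}
\keywords{Tannaka duality, algebraic stacks, flatness, formal gluings}

\begin{abstract}
We give an elementary proof of the Tannaka duality theorem of Hall and Rydh
for noetherian algebraic stacks with affine stabilizers. The proof also
removes their excellence hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
Tannaka duality for stacks, as formulated by Lurie \cite{Lur04}, asks whether
a morphism $f\colon T\to X$ can be recovered from the way it pulls back
sheaves. Suppose that $T$ and $X$ are locally noetherian. Then
$f^*\colon\Coh(X)\to\Coh(T)$ is right exact, and it is a \emph{tensor
functor}, meaning that it is additive and symmetric monoidal. Write
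$\Hom_{r\otimes,\simeq}(\Coh(X),\Coh(T))$ for the groupoid of right exact
tensor functors and their monoidal isomorphisms. We give a short proof of the
following result.

\begin{theorem}\label{T:main}
If $X$ is a noetherian algebraic stack with affine stabilizers and $T$ is a
locally noetherian algebraic stack, then $f\mapsto f^*$ is an equivalence of
groupoids
\[
\Hom(T,X)\longrightarrow\Hom_{r\otimes,\simeq}\bigl(\Coh(X),\Coh(T)\bigr).
\]
\end{theorem}

Our conventions are those of \cite{stacks}. In particular, the diagonal of a
noetherian stack is quasi-compact and quasi-separated, but need not be
separated. Having \emph{affine stabilizers} means that the automorphism group
of every field-valued point is affine.

For locally excellent $T$, this is the main theorem of Hall and Rydh
\cite[Thm.~1.1]{HR19}. Their argument also applies when $T$ is locally the
spectrum of a G-ring, and when $X$ is Deligne--Mumford or has quasi-affine
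diagonal \cite[Rem.~7.2, Thm.~8.4]{HR19}. The remaining cases appear to be
new.

\subsection*{Applications}
The G-ring hypothesis can now be dropped from \cite[Cor.~1.5(i)]{HR19}.

\begin{corollary}\label{C:completion}
Let $X$ be as in Theorem~\ref{T:main}. For every noetherian ring $A$ that is
complete along an ideal $I$, the functor $X(A)\to\varprojlim_n X(A/I^n)$ is an
equivalence.
\end{corollary}

Combined with Rydh's noetherian approximation, our proof also gives a version
of Theorem~\ref{T:main} for quasi-compact and quasi-separated $X$
(Corollary~\ref{C:qcqs}).

\subsection*{On the proof}
One reduces at once to $T=\Spec A$ and a cocontinuous tensor functor
$F\colon\QCoh(X)\to\Mod(A)$. As in \cite{HR19}, we first treat suitable
locally closed substacks of $X$, and then glue a solution on an open subset of
$T$ to a solution on the completion along its complement. Both parts are
difficult in \cite{HR19}. The first uses the Totaro--Gross theorem on the
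resolution property, followed by a double induction over nilpotent thickenings
\cite[\S6]{HR19}. The second quotes the main results of \cite{HR23}, which
rest on N\'eron--Popescu desingularization and Gabber's rigidity theorem. We
replace these ingredients with two observations.
\begin{enumerate}
\item \emph{The functor $F$ preserves faithfully flat algebras.} A map from a
  coherent sheaf $M$ to a flat sheaf $\sB$ is given by a section of
  $M^\vee\otimes\sB$, whether or not $M$ is a vector bundle. Hence $F$ sends
  it to a map that factors through a finite free module. This quickly settles
  the case of affine diagonal, nilpotent thickenings included.
  (Section~\ref{S:flat})
\item \emph{Gluing is elementary if the morphism given on the open part is
  quasi-affine.} The problem then becomes one of approximating points on a
  smooth affine scheme, and Hensel's lemma solves it.
  (Section~\ref{S:gluing})
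\end{enumerate}
To be in the situation of (ii), we use noetherian induction on $T$ instead of
induction on the strata of $X$. The open part can then be taken to be a
principal open subset $\Spec A_a$ that maps into a single locally closed
substack with affine diagonal (Section~\ref{S:duality}). No result of
\cite{HR19} or \cite{HR23} is used, and no other form of Tannaka duality. The
proof of Theorem~\ref{T:main} quotes only foundational facts from \cite{EGA}
and \cite{stacks}.

\subsection*{Relation to other work}
For $X$ with affine diagonal, Lurie \cite{Lur04} showed how to construct a
morphism from a \emph{tame} functor, by applying the functor to the algebra of
a presentation. We follow him in Corollary~\ref{C:affine-diagonal}. Tameness
was shown to be automatic by Brandenburg and Chirvasitu for schemes
\cite{BC14}, by Sch\"appi for stacks with the resolution property
\cite{Sch12}, and by Stefanich for all quasi-compact stacks with affine
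diagonal \cite{Ste23}. Thus Corollary~\ref{C:affine-diagonal} is a special
case of Stefanich's theorem, which he deduces from an affineness theorem for
sheaves of categories. Our contribution there is the direct argument of
Lemma~\ref{L:flat}. It uses the familiar principle that tensor functors
preserve trace-class maps (see, e.g., \cite[Lecture~VIII]{CS22}), where
\cite{Sch12,HR19} use dualizable objects. The derived theorems of
\cite{BHL17,Ste23,MS26} assume that the diagonal is at least quasi-affine. We
know of no earlier treatment of general stacks with affine stabilizers other
than \cite{HR19}.

Section~\ref{S:realizations} recalls, with proofs, results of Brandenburg
\cite{Bra14} and Brandenburg--Chirvasitu \cite{BC14}. Formal gluing of
morphisms to stacks was studied by Moret-Bailly \cite{MB96} and in
\cite{HR23}. The approximation lemma by which we approach it is known. It goes
back to Tougeron and Elkik \cite{Elk73}, and its topological form is due to
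Gabber and Ramero \cite[\S5.4]{GR03}. Such statements are used to algebraize
torsors in \cite{GR03,BC22}. We prove the case that we need.

\section{Realizations of tensor functors}\label{S:realizations}
Let $X$ be an algebraic stack and $A$ a ring. We denote by $X_\otimes(A)$ the
groupoid of cocontinuous tensor functors $F\colon\QCoh(X)\to\Mod(A)$. For an
$A$-algebra $B$, put $F_B=F(-)\otimes_AB$. For a quasi-coherent ideal
$I\subseteq\sO_X$, let $I_F\subseteq A$ be the image of $F(I)\to F(\sO_X)=A$.
Right exactness gives $F(\sO_X/I)=A/I_F$ and $(IJ)_F=I_FJ_F$.

If $X$ is noetherian, then every quasi-coherent sheaf is the filtered union of
its coherent subsheaves \cite[Tag~\spref{0GRF}]{stacks}, and $\QCoh(X)$ is the
ind-completion of $\Coh(X)$.

\begin{definition}
A \emph{realization} of $F\in X_\otimes(A)$ is a pair $(f,\alpha)$ with
$f\in X(A)$ and $\alpha\colon f^*\simeq F$. Realizations form a groupoid
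$\Real(F)$, the $2$-fiber of $X(A)\to X_\otimes(A)$ over $F$. Given a morphism
$q\colon X'\to X$, a \emph{lift} of $F$ to $X'$ is a pair $(G,\beta)$ with
$G\in X'_\otimes(A)$ and $\beta\colon Gq^*\simeq F$.
\end{definition}

Our aim is to show that $\Real(F)$ is \emph{contractible}, that is, non-empty
with exactly one isomorphism between any two objects. Since $X$ is a stack and
homomorphisms of modules satisfy descent, $B\mapsto\Real(F_B)$ is a stack for
the smooth topology.

\begin{example}\label{E:affine}
If $X=\Spec R$, then $\Real(F)$ is contractible. Indeed, the only candidate
for a realization is the homomorphism $R=\End(R)\to\End(A)=A$ induced by $F$,
together with the maps $M\otimes_RA\to F(M)$, $m\otimes1\mapsto F(m)(1)$, where
$m$ is viewed as a map $R\to M$. These maps are natural and monoidal. They are
bijective for $M=R$, hence for all $M$ by cocontinuity.
\end{example}

Part (i) of the next proposition is \cite[Prop.~5.3.1]{Bra14}. Part (ii) is
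the localization technique of \cite{BC14}; see also \cite[\S5]{HR19}.

\begin{proposition}\label{P:lifts}
Let $q\colon X'\to X$ be a morphism of algebraic stacks and let
$F\in X_\otimes(A)$.
\begin{enumerate}
\item\label{PI:affine} If $q$ is affine and $\sB=q_*\sO_{X'}$, then the
  groupoid of lifts of $F$ is equivalent to the set of $A$-algebra
  homomorphisms $F(\sB)\to A$. In particular, $F$ lifts to a closed substack
  $V(I)$ if and only if $I_F=0$.
\item\label{PI:open} If $X$ is noetherian and $X'=X\smallsetminus V(J)$, then
  the groupoid of lifts of $F$ is contractible when $J_F=A$, and empty
  otherwise.
\item\label{PI:real} In either case, if $(G,\beta)$ is a lift of $F$, then
  composition with $q$ gives an equivalence $\Real(G)\to\Real(F)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For \ref{PI:affine}, identify $\QCoh(X')$ with the category of $\sB$-modules
in $\QCoh(X)$, so that $q^*=\sB\otimes-$. A lift $(G,\beta)$ determines a
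homomorphism
\[
h\colon F(\sB)\simeq G(\sB\otimes\sB)\longrightarrow G(\sB)=A.
\]
Every homomorphism $h$ arises in this way, namely from the lift
$G_h(N)=F(N)\otimes_{F(\sB),h}A$. Let $(G,\beta)$ be any lift inducing $h$.
Each $\sB$-module $N$ is the coequalizer of
$\sB\otimes\sB\otimes N\rightrightarrows\sB\otimes N$. So $G(N)$ is the
coequalizer of the two maps $F(\sB)\otimes_AF(N)\rightrightarrows F(N)$ given
by $h$ and by the action. Thus $G(N)$ and $G_h(N)$ are the same quotient of
$F(N)$. The quotient maps respect tensor products, so this identification is
an isomorphism of lifts, and it is the only one.

For \ref{PI:open}, if a lift exists, then $A/J_F=F(\sO_X/J)=0$. Conversely,
let $J_F=A$. We claim that $F$ inverts every map $\varphi\colon M\to N$ that
is an isomorphism over $X'$. Suppose first that $M\subseteq N$ and
$J^nN\subseteq M$, and let $\mu\colon J^n\otimes N\to M$ be the multiplication.
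Choose $e\in F(J^n)$ with image $1\in A$. Then $x\mapsto F(\mu)(e\otimes x)$
is inverse to $F(\varphi)$. The claim follows for all injective $\varphi$ by
writing $N/M$ as the union of its coherent subsheaves. In particular, $F$
kills the sheaves that vanish on $X'$. By right exactness, the claim then
holds for surjective $\varphi$, and hence in general.

Since $q^*q_*\simeq\mathrm{id}$, the claim applies to the natural maps
\[
M\to q_*q^*M,\qquad q_*N\otimes q_*N'\to q_*(N\otimes N'),\qquad
\varinjlim q_*N_i\to q_*\varinjlim N_i,
\]
the last for any small diagram $(N_i)$. Therefore $Fq_*$ is a lift of $F$. Any
lift $G$ satisfies $G\simeq Gq^*q_*\simeq Fq_*$, and isomorphisms of lifts are
unique because $q^*$ is essentially surjective.

For \ref{PI:real}, consider the square of groupoids
\[
\xymatrix{X'(A)\ar[r]\ar[d] & X'_\otimes(A)\ar[d]\\
X(A)\ar[r] & X_\otimes(A).}
\]
For $f\in X(A)$, parts \ref{PI:affine} and \ref{PI:open} identify the lifts of
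$f^*$ with the lifts of $f$. So the square is $2$-cartesian, and its
horizontal arrows have equivalent $2$-fibers.
\end{proof}

\section{The Flatness Lemma}\label{S:flat}
The following lemma takes the place of the resolution property.

\begin{lemma}[Flatness Lemma]\label{L:flat}
Let $X$ be a noetherian algebraic stack, $A$ a ring and $F\in X_\otimes(A)$.
If $\sB$ is a faithfully flat quasi-coherent $\sO_X$-algebra, then $F(\sB)$ is
a faithfully flat $A$-algebra.
\end{lemma}
\begin{proof}
We have $F(\sB)=\varinjlim F(M)$, where $\iota\colon M\hookrightarrow\sB$ runs
over the coherent subsheaves containing the section $1$. Fix such an $M$ and
put $M^\vee=\sHom(M,\sO_X)$. The evaluation map $M\otimes M^\vee\to\sO_X$
induces a pairing $\langle-,-\rangle\colon F(M)\otimes_AF(M^\vee)\to A$. As
$M$ is finitely presented and $\sB$ is flat, the natural map
\begin{equation}\label{E:trace}
M^\vee\otimes\sB\longrightarrow\sHom(M,\sB)
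\end{equation}
is an isomorphism; this can be checked on a smooth affine chart.

Let $c\colon\sO_X\to M^\vee\otimes\sB$ be the section corresponding to
$\iota$. Then $\iota$ is the composition
\[
M\xrightarrow{\;1\otimes c\;}M\otimes M^\vee\otimes\sB
\xrightarrow{\;\mathrm{ev}\otimes1\;}\sB.
\]
Write $F(c)(1)=\sum_{i=1}^n\lambda_i\otimes b_i$ in
$F(M^\vee)\otimes_AF(\sB)$. Applying $F$, we get
\[
F(\iota)(m)=\sum_{i=1}^n\langle m,\lambda_i\rangle\,b_i,
\]
so $F(\iota)$ factors through $A^n$. Any map from a finitely presented
$A$-module to $F(\sB)$ factors through some $F(M)$, and hence through a finite
free module. By the equational criterion, $F(\sB)$ is flat.

Next, let $\epsilon\colon M^\vee\to\sO_X$ be evaluation at $1$. Under
\eqref{E:trace}, the $\sB$-linear map $\epsilon\otimes\sB$ sends $\iota$ to
$1$, so it is surjective. Since $\sB$ is faithfully flat, $\epsilon$ is
surjective, and then so is $F(\epsilon)$. Thus there is a
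$\lambda\in F(M^\vee)$ with $\langle1,\lambda\rangle=1$, and $A\to F(M)$ is
split injective. Passing to the colimit, we see that
$A/\mathfrak m\to F(\sB)/\mathfrak mF(\sB)$ is injective for every maximal
ideal $\mathfrak m$. Hence $F(\sB)$ is faithfully flat.
\end{proof}

\begin{corollary}\label{C:affine-diagonal}
Let $X$ be a noetherian algebraic stack with affine diagonal. Then $\Real(F)$
is contractible for every ring $A$ and every $F\in X_\otimes(A)$.
\end{corollary}
\begin{proof}
Choose a smooth surjection $p\colon U\to X$ from an affine scheme. The
morphism $p$ is affine and $\sB=p_*\sO_U$ is faithfully flat, so $C=F(\sB)$ is
faithfully flat over $A$. For every $C$-algebra $B$ there is a $B$-algebra
homomorphism $F_B(\sB)=C\otimes_AB\to B$. By Proposition~\ref{P:lifts} and
Example~\ref{E:affine}, the functor $F_B$ lifts to $U$ and $\Real(F_B)$ is
contractible.

In particular, $F_C\simeq f^*$ for some $f\in X(C)$. Then
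$C\otimes_AC\simeq f^*\sB$ is the coordinate ring of $U\times_X\Spec C$, which
is smooth over $C$. Smoothness is fpqc local on the base
\cite[Tag~\spref{02VL}]{stacks}, so $A\to C$ is a smooth cover. By descent
along this cover, $\Real(F)$ is contractible.
\end{proof}

\section{Formal gluings}\label{S:gluing}
Throughout this section, $A$ is a noetherian ring, $a\in A$ is an element,
$\hA$ is the $a$-adic completion and $K=\hA[1/a]$. For every $A$-module $M$ we
have
\begin{equation}\label{E:glue}
M=M_a\times_{M\otimes_AK}(M\otimes_A\hA).
\end{equation}
Indeed, the kernel and cokernel of $M\to M_a$ are $a$-power torsion, so the
flat base change $A\to\hA$ leaves them unchanged.

An \emph{\'etale cover} of $A$ is a faithfully flat \'etale $A$-algebra. When
we pass to an \'etale cover, we form $\hA$ and $K$ anew and pull back all
data. An \emph{\'etale neighborhood} is an \'etale $A$-algebra $A'$ with
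$A'/aA'=A/aA$. Its completion is $\hA$, so there is a canonical map
$A'_a\to K$.

\begin{proposition}\label{P:gluing}
Let $Z$ be a noetherian algebraic stack.
\begin{enumerate}
\item\label{PI:complete} After passing to an \'etale cover of $A$, any given
  object of $\varprojlim_nZ(A/a^n)$ lies in the essential image of $Z(\hA)$.
\item\label{PI:glue} Let $(z^\circ,\hat z,\theta)$ be an object of
  $Z(A_a)\times_{Z(K)}Z(\hA)$ such that the morphism
  $z^\circ\colon\Spec A_a\to Z$ is quasi-affine. After passing to an \'etale
  cover of $A$, it lies in the essential image of $Z(A)$.
\end{enumerate}
\end{proposition}

The proof needs a form of Hensel's lemma. Give $K$ the ring topology in which
the images of the ideals $a^n\hA$ form a basis of neighborhoods of $0$. If $Y$
is an affine scheme of finite type over $A_a$, $\hA$ or $K$, we topologize
$Y(K)$ by a closed embedding of $Y$ in an affine space. Polynomials are
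continuous, so the topology does not depend on the embedding and morphisms
induce continuous maps.

\begin{lemma}[cf.\ {\cite{Elk73}, \cite[\S5.4]{GR03}}]\label{L:hensel}
\leavevmode
\begin{enumerate}
\item\label{LI:dense} Let $Y$ be a smooth affine $A_a$-scheme. Every non-empty
  open subset of $Y(K)$ meets the image of $Y(A'_a)$ for some \'etale
  neighborhood $A'$.
\item\label{LI:open} Let $P$ be an affine $\hA$-scheme of finite type and let
  $P_K\to S$ be a smooth morphism to an affine $K$-scheme of finite type. Then
  the image of $P(\hA)$ in $S(K)$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
We deduce both parts from one statement.

\smallskip\noindent
\emph{Claim.} Let $\varphi\colon Y\to S$ be a smooth morphism of affine
$A_a$-schemes of finite type, let $V\subseteq Y(K)$ be open and let $y\in V$.
Then every $s\in S(A_a)$ whose image in $S(K)$ is close enough to $\varphi(y)$
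lifts, for some \'etale neighborhood $A'$, to a point of $Y(A'_a)$ with image
in $V$.

\smallskip\noindent
\emph{Proof of Claim.} We first arrange that $Y$ is cut out in $S\times\Aff^n$
by equations $g=(g_1,\dots,g_c)$ whose Jacobian matrix
$J=\partial g/\partial x$ has rank $c$ along $Y$. Here $x$ denotes the
coordinates on $\Aff^n$. We may replace $Y$ with a vector bundle over it, $y$
with its image under the zero section, and $V$ with its preimage. Taking the
normal bundle of $Y$ in an affine space over $S$ makes $\Omega_{Y/S}$ free. If
$I$ is now the ideal of a closed embedding $Y\subseteq S\times\Aff^n$, then
$I/I^2$ is stably free. It becomes free when we add enough coordinates that
vanish on $Y$. Lift a basis to $I$. By Nakayama's lemma, these lifts generate
$I$ after inverting some $u\in1+I$. Together with one more variable $x'$ and
the equation $ux'-1$, they give the required presentation.

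Choose a closed embedding $S\subseteq\Aff^m$, with coordinates $t$. After
multiplying the coordinates and the equations by powers of $a$, we may assume
that $g\in A[t,x]^c$ and that $y$ is the image of a point
$(t_0,x_0)\in\hA^{m+n}$ with $g(t_0,x_0)=0$ in $\hA^c$. The matrix
$J(t_0,x_0)$ has a right inverse over $K$. So there are an integer $r\geq0$
and a matrix $L_0$ over $\hA$ with $J(t_0,x_0)L_0=a^r\cdot\mathrm{id}$. Choose
$N>2r$ such that $V$ contains all points of $Y(K)$ that lie in the image of
$(t_0,x_0)+a^{N-r}\hA^{m+n}$.

Suppose that $s\in S(A_a)$ agrees over $K$ with an element of $t_0+a^N\hA^m$.
By \eqref{E:glue}, $s$ comes from some $t_1\in A^m$ with $t_1\equiv t_0$
modulo $a^N$. Choose $x_1$ and $L$, with entries in $A$, congruent to $x_0$
and $L_0$ modulo $a^N$. Since $A/a^N=\hA/a^N$, we have $g(t_1,x_1)=a^Ne$ with
$e\in A^c$, and $J(t_1,x_1)L\equiv a^r\cdot\mathrm{id}$ modulo $a^NA$. Let
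$w=(w_1,\dots,w_c)$ be new variables. As $N>2r$, Taylor's formula gives
\[
g\bigl(t_1,\;x_1+a^{N-r}Lw\bigr)=a^N\bigl(e+w+a\,h(w)\bigr)
\]
for some $h\in A[w]^c$. Let $A'$ be obtained from $A[w]/(e+w+a\,h(w))$ by
inverting $\det(\mathrm{id}+a\,\partial h/\partial w)$. This is an \'etale
neighborhood, and $(t_1,x_1+a^{N-r}Lw)$ defines the required point of
$Y(A'_a)$. This proves the claim.

\smallskip
Part \ref{LI:dense} is the case $S=\Spec A_a$ of the claim. For \ref{LI:open},
apply the claim with $\hA$ in place of $A$, and push the resulting lifts
forward along the retraction $A'_a\to K$. This shows that $P(K)\to S(K)$ is an
open map. It remains to see that $P(\hA)$ has open image in $P(K)$. Embed $P$
in $\Aff^n$ and choose $N$ such that $a^N$ kills the $a$-power torsion of
$\hA$. Then $a^N\hA$ injects into $K$. Hence, if $x\in\hA^n$ is congruent
modulo $a^N$ to a point of $P(\hA)$ and satisfies the equations of $P$ in $K$,
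then it satisfies them in $\hA$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:gluing}]
Note first that an algebraic space that is smooth and surjective over $A/a$
acquires a section after passing to an \'etale cover of $A$. Indeed, it has a
section over an \'etale cover of $A/a$ \cite[IV.17.16.3]{EGA}. This cover
lifts to an \'etale $A$-algebra \cite[Tag~\spref{04D1}]{stacks}, whose product
with $A_a$ is an \'etale cover of $A$. Now fix a smooth surjection
$p\colon W\to Z$ with $W$ an affine scheme.

For \ref{PI:complete}, let $(z_n)_{n\geq1}$ be the given object. After passing
to an \'etale cover, $z_1$ lifts to $W$. Since $p$ is smooth, the $z_n$ then
lift compatibly. These lifts define a point of $\varprojlim W(A/a^n)=W(\hA)$,
and we take its image in $Z(\hA)$.

For \ref{PI:glue}, we look for lifts of $z^\circ$ and $\hat z$ to $W$ that
agree over $K$. Put
\[
Y=W\times_{Z,z^\circ}\Spec A_a,\qquad
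\widehat Y=W\times_{Z,\hat z}\Spec\hA,
\]
and identify $Y_K$ with $\widehat Y_K$ using $\theta$. By hypothesis, $Y$ is a
smooth quasi-affine $A_a$-scheme. So it is an open subscheme
$D(h_1)\cup\dots\cup D(h_l)$ of an affine $A_a$-scheme $S$ of finite type
\cite[II.5.1.9]{EGA}. The algebraic space $\widehat Y$ is quasi-compact, so
there is an \'etale surjection $P\to\widehat Y$ with $P$ affine. Then $P$ is
smooth and surjective over $\hA$. After passing to an \'etale cover of $A$, it
has a section modulo $a$, and hence $P(\hA)\neq\emptyset$. The morphism
$P_K\to Y_K\subseteq S_K$ is \'etale. By Lemma~\ref{L:hensel}\ref{LI:open},
the image $V\subseteq Y(K)$ of $P(\hA)$ is therefore a non-empty open subset
of $S(K)$.

Following Jouanolou, let $\widetilde Y\subseteq S\times\Aff^l$ be the affine
scheme with equation $\sum h_iv_i=1$. The projection $\widetilde Y\to Y$ is
smooth. It is surjective on $K$-points, since the values of the $h_i$ at a
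point of $Y(K)$ generate the unit ideal. So the preimage of $V$ in
$\widetilde Y(K)$ is open and non-empty. Lemma~\ref{L:hensel}\ref{LI:dense}
now provides an \'etale neighborhood $A'$ and a point $y^\circ\in Y(A'_a)$
with image in $V$. By the definition of $V$, the point $y^\circ$ agrees over
$K$ with some $\hat y\in\widehat Y(\hA)$.

As $W$ is affine, \eqref{E:glue} for the ring $A'$ shows that the images of
$y^\circ$ and $\hat y$ in $W$ glue to a point $w\in W(A')$. The points
$y^\circ$ and $\hat y$ also provide isomorphisms $p(w)\simeq z^\circ$ over
$A'_a$ and $p(w)\simeq\hat z$ over $\hA$. These are compatible with $\theta$
because $y^\circ=\hat y$ over $K$. Hence $(p(w),z^\circ)$ is the required
object of $Z$ over the \'etale cover $A'\times A_a$.
\end{proof}

\section{Tannaka duality}\label{S:duality}
We will obtain Theorem~\ref{T:main} from its affine case, which reads as
follows.

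\begin{theorem}\label{T:affine}
Let $X$ be a noetherian algebraic stack with affine stabilizers and let $A$ be
a noetherian ring. If $F\in X_\otimes(A)$ takes coherent sheaves to finite
$A$-modules, then $\Real(F)$ is contractible.
\end{theorem}

The hypothesis on the stabilizers enters only through the next lemma, a weak
form of Kresch's stratification \cite[Prop.~3.5.9]{Kre99}.

\begin{lemma}\label{L:generic-X}
A non-empty noetherian algebraic stack $X$ with affine stabilizers has a
non-empty open substack with affine diagonal.
\end{lemma}
\begin{proof}
A noetherian algebraic space is affine if its reduction is affine
\cite[Tag~\spref{07VP}]{stacks}, so we may assume that $X$ is reduced. Choose
a smooth morphism $U\to X$ with $U$ an integral affine scheme. The pullback to
$U$ of the inertia $I_X\to X$ is an algebraic space of finite presentation
with affine generic fiber. After shrinking $U$, it is affine
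\cite[Tag~\spref{07SQ}]{stacks} and, by generic flatness, flat over $U$.
Replacing $X$ with the image of $U$, we may thus assume that $I_X\to X$ is
affine, flat and of finite presentation. Then $X$ is a gerbe over an algebraic
space $S$, and $X\to S$ is an fppf covering
\cite[Tags~\spref{06QJ}, \spref{06QI}]{stacks}. Factor the diagonal as
\[
X\longrightarrow X\times_SX\longrightarrow X\times X.
\]
Two objects of $X$ with the same image in $S$ are fppf-locally isomorphic. So
the first arrow is locally a pullback of $I_X\to X$, and it is affine and
surjective. As the composition is quasi-compact, so is the second arrow. The
latter is the pullback of the diagonal of $S$, so $S$ is quasi-separated. It
therefore has a non-empty affine open subscheme
\cite[Tag~\spref{06NH}]{stacks}. Over this subscheme, the second arrow is a
closed immersion and the diagonal of $X$ is affine.
\end{proof}

\begin{lemma}\label{L:generic-A}
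Let $X$ be a noetherian algebraic stack with affine stabilizers, $A$ a
non-zero noetherian ring and $F\in X_\otimes(A)$. Then there is a
non-nilpotent element $a\in A$ such that $F_{A_a}$ lifts to a locally closed
substack $Y\subseteq X$ with affine diagonal.
\end{lemma}
\begin{proof}
Let $I\subseteq\sO_X$ be maximal among the coherent ideals with $I_F=0$. By
Proposition~\ref{P:lifts}\ref{PI:affine}, we may replace $X$ with $V(I)$,
which is non-empty because $A\neq0$. Then $J_F\neq0$ for every non-zero
coherent ideal $J$. Let $Y=X\smallsetminus V(J)$ be a non-empty open substack
with affine diagonal. For all $n$ we have $J^n\neq0$, and so
$(J_F)^n=(J^n)_F\neq0$. The finitely generated ideal $J_F$ therefore contains
a non-nilpotent element $a$. By Proposition~\ref{P:lifts}\ref{PI:open}, the
functor $F_{A_a}$ lifts to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:affine}]
We prove that $\Real(F_B)$ is contractible for every noetherian $A$-algebra
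$B$. This is trivial if $A=0$. By noetherian induction, we may assume that it
holds whenever $A\to B$ is not injective. Choosing $a$ as in
Lemma~\ref{L:generic-A}, we obtain:
\begin{itemize}
\item[(a)] $F_{A_a}$ lifts to a locally closed substack $Y\subseteq X$ with
  affine diagonal;
\item[(b)] $\Real(F_B)$ is contractible for every noetherian $A$-algebra $B$
  in which $a$ is nilpotent or invertible.
\end{itemize}
In (b), the nilpotent case is the inductive hypothesis. The invertible case
follows from (a), Proposition~\ref{P:lifts}\ref{PI:real} and
Corollary~\ref{C:affine-diagonal}. That proposition also shows that every
realization of $F_{A_a}$ factors through $Y$.

Conditions (a) and (b) persist when $A$ is replaced with a noetherian
$A$-algebra. So it suffices to deduce from them that $\Real(F)$ is
contractible. We do this in three steps, following the pattern of
\cite[Cor.~7.3]{HR19}, with $\hA$ and $K$ as in Section~\ref{S:gluing}. In the
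first two steps, $(f_1,\alpha_1)$ and $(f_2,\alpha_2)$ are realizations of $F$
and $E=\Isom(f_1,f_2)$, an algebraic space of finite presentation over $A$.
Isomorphisms between these realizations are sections $\sigma$ of $E$ such that
\begin{equation}\label{E:iso}
\alpha_2\circ\sigma^*=\alpha_1.
\end{equation}
This equation can be checked on coherent sheaves.

\smallskip\noindent
\emph{Step 1: there is at most one isomorphism.} The equalizer of two
solutions of \eqref{E:iso} is a monomorphism of schemes $Q\to\Spec A$ that is
locally of finite type. In an artinian local $A$-algebra, $a$ is nilpotent or
invertible. So by (b), $Q\to\Spec A$ has a section, and is thus an
isomorphism, over $A_{\mathfrak p}/\mathfrak p^nA_{\mathfrak p}$ for every
prime $\mathfrak p$ and every $n$. It is therefore surjective and induces
isomorphisms on completed local rings. In particular, it is a faithfully flat
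monomorphism that is locally of finite presentation, hence an isomorphism.

\smallskip\noindent
\emph{Step 2: there is an isomorphism.} By Step~1 and descent, we may pass to
\'etale covers of $A$. By (b), equation \eqref{E:iso} has unique solutions
$\sigma^\circ$ over $A_a$ and $\sigma_n$ over $A/a^n$. By
Proposition~\ref{P:gluing}\ref{PI:complete} for $Z=E$, we may assume that the
$\sigma_n$ come from a morphism $\hat\sigma\colon\Spec\hA\to E$. As finite
$\hA$-modules are $a$-adically separated, $\hat\sigma$ is a morphism over $A$
and satisfies \eqref{E:iso}. By (b), it agrees with $\sigma^\circ$ over $K$.

Over $A_a$, both $f_1$ and $f_2$ factor through $Y$, so $E_{A_a}$ is affine.
Thus $\sigma^\circ$ is a closed immersion into an open subspace of $E$, and is
quasi-affine. By Proposition~\ref{P:gluing}\ref{PI:glue}, we may assume that
$\sigma^\circ$ and $\hat\sigma$ come from a morphism
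$\sigma\colon\Spec A\to E$. Since $A\to A_a\times\hA$ is faithfully flat,
$\sigma$ is a section and satisfies \eqref{E:iso}.

\smallskip\noindent
\emph{Step 3: there is a realization.} By Steps 1 and 2 and descent, we may
again pass to \'etale covers of $A$. By (b), there are a realization
$(f^\circ,\alpha^\circ)$ over $A_a$ and a compatible system of realizations
over the rings $A/a^n$. By Proposition~\ref{P:gluing}\ref{PI:complete} for
$Z=X$, we may assume that the underlying morphisms of this system come from
some $\hat f\in X(\hA)$. For $M\in\Coh(X)$, we then have compatible
isomorphisms
\[
\hat f^*M/a^n\hat f^*M\simeq F(M)/a^nF(M).
\]
The $\hA$-modules $\hat f^*M$ and $F_{\hA}(M)$ are finite, hence complete. In
the limit we obtain isomorphisms $\hat f^*M\simeq F_{\hA}(M)$ that are natural
and monoidal in $M$. They extend by filtered colimits to a realization
$(\hat f,\hat\alpha)$ of $F_{\hA}$.

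By (b), there is an isomorphism $\theta$ between $(f^\circ,\alpha^\circ)$ and
$(\hat f,\hat\alpha)$ over $K$. The morphism $f^\circ$ is quasi-affine, since
it is an affine morphism $\Spec A_a\to Y$ followed by the immersion $Y\to X$.
By Proposition~\ref{P:gluing}\ref{PI:glue}, we may assume that
$(f^\circ,\hat f,\theta)$ comes from some $f\in X(A)$. Now $\alpha^\circ$ and
$\hat\alpha$ are isomorphisms between $f^*$ and $F$ over $A_a$ and over $\hA$,
and they agree over $K$. By \eqref{E:glue}, they glue to an isomorphism of
tensor functors $f^*\simeq F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Morphisms to $X$ and coherent sheaves satisfy smooth descent, and right
exactness can be checked smooth-locally on $T$. So each side is the limit of
its values on the affine schemes smooth over $T$, and we may assume that
$T=\Spec A$ with $A$ noetherian. Passing to ind-completions identifies
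$\Hom_{r\otimes,\simeq}(\Coh(X),\Coh(T))$ with the full subgroupoid of
$X_\otimes(A)$ consisting of the functors that take coherent sheaves to finite
modules. By Theorem~\ref{T:affine}, the functor from $X(A)$ to this groupoid
has contractible $2$-fibers, so it is an equivalence.
\end{proof}

\section{Applications}
\begin{proof}[Proof of Corollary~\ref{C:completion}]
We have $\Coh(A)=\varprojlim\Coh(A/I^n)$ as tensor categories, and a functor
to $\Coh(A)$ is right exact if and only if all of its reductions modulo $I^n$
are. Now apply Theorem~\ref{T:main} to $\Spec A$ and to each $\Spec A/I^n$.
\end{proof}

\begin{corollary}\label{C:qcqs}
Let $X$ be a quasi-compact and quasi-separated algebraic stack with affine
stabilizers and let $T$ be a locally noetherian algebraic stack. Then
$f\mapsto f^*$ identifies $\Hom(T,X)$ with the groupoid of cocontinuous tensor
functors $\QCoh(X)\to\QCoh(T)$ that preserve sheaves of finite type.
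\end{corollary}
\begin{proof}
As before, we may assume that $T=\Spec A$. The stack $X$ is an inverse limit,
with affine transition maps, of stacks of finite presentation over
$\mathbb Z$ \cite{Ryd23}, and these eventually have affine stabilizers
\cite[Thm.~2.8]{HR15}. So there is an affine morphism $q\colon X\to X_0$ to a
noetherian stack with affine stabilizers. For a functor $F$ as in the
statement, Proposition~\ref{P:lifts}\ref{PI:real} gives
$\Real(F)\simeq\Real(Fq^*)$. The latter groupoid is contractible by
Theorem~\ref{T:affine}.
\end{proof}

\end{document}
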